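# Generalized gradient flows without separability, superlinearity or a sum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct energy–dissipation solutions of doubly nonlinear evolution inclusions in an arbitrary dual Banach space. The energy may be nonconvex. The dissipation potential may be extended-valued, depend on time and state, and grow only linearly. This removes several hypotheses from Ruf's existence theorem and extends it to the two situations he left open: non-Suslin state spaces and linear growth. For uniformly subdifferentiable energies with compact sublevels we obtain solutions in every Banach space. Two counterexamples show that the chain rule, and the time regularity we require for linear growth, cannot simply be omitted.

## 1. Introduction

We study

$$\partial\phi_{t,u(t)}(\dot u(t))+F_t(u(t))\ni0,\qquad u(0)=u_0, \tag{1}$$

where $\phi_{t,u}$ is convex and $F_t$ is a subdifferential of an energy $E_t$.

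### Known results

Mielke, Rossi and Savaré [MRS13] solved (1) in separable reflexive spaces for finite, superlinear, radially differentiable potentials. Ruf [R, Theorem 2.1] extended this to duals $V=W^*$ of separable spaces, with extended-valued potentials that are measurable in time. He assumes measurability, semicontinuity, linear coercivity of $\phi$, closedness of $F$, a chain rule, and the following.

- **(R1)** The map $\lambda\mapsto\phi_{t,u}(\lambda v)$ is differentiable at $1$ whenever $\partial\phi_{t,u}(v)\ne\emptyset$.
- **(R2)** A sum rule holds. In particular, for small $h$, each minimizer $x$ of $E_t(x)+h\phi_{t,u}((x-u)/h)$ admits $\xi\in F_t(x)$ with $-\xi\in\partial\phi_{t,u}((x-u)/h)$.
- **(R3)** $\phi^*_{t,u}(\xi)\ge c\|\xi\|-C$, uniformly in time and on energy sublevels.
- **(R4)** $\phi$ is radially superlinear along convergent sequences.
- **(R5)** For each $w\in W$, the supremum of $\phi^*_{t,u}(w)$ over an energy sublevel is integrable in $t$.

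His stability result [R, Theorem 2.2] needs (R3) only for forces given by $F$, and he suggests regularization as a way to remove (R1) and (R4). Separability and (R5) remain. He asks whether the theory extends beyond Suslin spaces, and conjectures that it extends to linear growth with an extra term in the energy (in)equality.

Since then, Mielke and Rossi [MR] have removed (R1) from De Giorgi's lemma in reflexive spaces. Pinzi, Riva and Savaré [PRS] have proved existence by duality in separable reflexive spaces, for superlinear time- and state-dependent potentials with $0$ in the interior of their domain.

Linear growth has been treated in reflexive spaces [RRS], and for one-homogeneous potentials in separable Radon–Nikodým spaces [MRS16]. The metric theory [RMS, MRS12] covers potentials that are functions of a metric speed.

### What is new

1. **Theorem 1** gives the energy–dissipation inequality in every dual space. It uses neither separability nor (R1)–(R4). If $\phi$ is lower semicontinuous in time as well, it needs no superlinearity.
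2. **Theorem 2 and Proposition 3** solve (1) in Ruf's framework. Conditions (R1) and (R4) are deleted, and (R3) becomes a boundedness condition at each fixed time. In place of (R2), it suffices that $F$ contain the Fréchet subgradients lying in $W$. Ruf's hypotheses imply ours. For linear growth we obtain an energy inequality with the extra term he anticipated.
3. **Theorem 4** solves (1) in every Banach space for a standard class of energies, with no chain rule assumed. The energy balance is exact for both superlinear and Lipschitz potentials.
4. **Theorem 5** gives the two counterexamples.

We use a new approximation scheme and make no claim about convergence of the usual minimizing movement scheme. For potentials that are linear in some directions and superlinear in others, we prove an energy inequality but not an identity.

## 2. Statements

Let $W$ be any real Banach space, $V=W^*$, and $T<\infty$. Bounded subsets of $V$ carry the weak\* topology. Lipschitz continuity, absolute continuity (AC), variation and the Fréchet subdifferential $\partial E_t$ refer to the norm. We write lsc for lower semicontinuous.

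**(E)** The energy $E:[0,T]\times V\to(0,\infty]$ has a domain $D$ independent of $t$. Each $E_t$ is weak\* lsc on bounded sets. For some nonnegative $f\in L^1(0,T)$,

$$|\log E_t(u)-\log E_s(u)|\le\int_s^tf\qquad(s\le t,\ u\in D).$$

A *level set* is a set $K=\{u:\|u\|\le R,\ E_0(u)\le R'\}$. It is compact, and $E$ is lsc on $[0,T]\times K$. Put

$$p_t(u)=\liminf_{h\downarrow0}\frac{E_{t+h}(u)-E_t(u)}h .$$

At Lebesgue points of $f$ we have $|p_t(u)|\le f(t)E_t(u)$ for all $u\in D$.

**(Φ)** Each $\phi_{t,u}:V\to[0,\infty]$ is convex and vanishes at $0$. For every $R$ there are $c,C>0$ such that $\phi_{t,u}(v)\ge c\|v\|-C$ whenever $E_0(u)\le R$.

A function on $[0,T]\times N$ is *almost lsc* if it is lsc on $A\times N$ for compact sets $A\subset[0,T]$ whose complements have arbitrarily small measure. We use one of two alternatives, each required for all level sets $K$ and closed balls $B\subset V$.

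**(S)** $\phi$ is almost lsc on $[0,T]\times K\times B$. There are an integrable $m:[0,T]\to[0,\infty]$ and constants $C_w>0$ such that $\phi^*_{t,u}(w)\le C_wm(t)$ on $[0,T]\times K$ for each $w\in W$.

**(L)** $\phi$ is lsc on $[0,T]\times K\times B$.

Condition (L) places no restriction on growth.

For $Q\subset W$ write $H_Q(v)=\sup_{w\in Q}\langle v,w\rangle$. Let $\phi^\infty_{t,u}$ be the support function of $\{w\in W:\phi^*_{t,u}(w)<\infty\}$, and let $d_{t,u}$ be the distance to this set. When $\phi_{t,u}$ is weak\* lsc, $\phi^\infty_{t,u}(v)=\sup_n\phi_{t,u}(nv)/n$.

A nonempty bounded convex set $Q\subset W$ *supports* $E_t$ at $u\in D$ if

$$E_t(u+z)+H_Q(z)\ge E_t(u)\quad\text{whenever }\|z\|\text{ is small}.$$

Taking infima over supporting sets, with $\inf\emptyset=\infty$, define two slopes:

$$\sigma_t(u)=\inf_Q\sup_Q\phi^*_{t,u},\qquad \rho_t(u)=\inf_Q\sup_Qd_{t,u}.$$

They play the roles of $\phi^*(-DE)$ and $\operatorname{dist}(-DE,\operatorname{dom}\phi^*)$.

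Consider functions $\mathcal S>-\infty$ and $\mathcal R\ge0$ on $[0,T]\times D\times\mathbb R$, possibly taking the value $+\infty$. They are *admissible* if $\mathcal S$ is almost lsc and $\mathcal R$ is lsc on each $[0,T]\times K\times\mathbb R$, and if for a.e. $t$ and all $u\in D$

$$\mathcal S(t,u,E_t(u))\le\sigma_t(u)-p_t(u),\qquad\mathcal R(t,u,E_t(u))\le\rho_t(u).$$

A *velocity* of a curve $u$ at $t$ is a weak\* cluster point of $(u(t+h)-u(t))/h$ as $h\downarrow0$. A curve of bounded variation has velocities almost everywhere.

**Theorem 1.** *Assume* (E), (Φ), *and either* (S) *or* (L). *For every $u_0\in D$ there are a level set $K$ and a curve*

$$\gamma=(\mathsf t,\mathsf u,\mathsf e):[0,L]\to[0,T]\times K\times\mathbb R$$

*with $\gamma(0)=(0,u_0,E_0(u_0))$ and $\mathsf t(L)=T$ that has the following properties. Put $\varsigma(t)=\min\{s:\mathsf t(s)=t\}$, $u=\mathsf u\circ\varsigma$ and $e=\mathsf e\circ\varsigma$.*

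*(i) The maps $\mathsf t,\mathsf u$ are Lipschitz and $\mathsf t$ is nondecreasing. For a.e. $s$, every velocity $v$ of $\mathsf u$ satisfies $\mathsf t'+\|v\|=1$. Moreover $\mathsf e\ge E_{\mathsf t}(\mathsf u)$, and $\mathsf e-\int_0^{\mathsf t}g_0$ is nonincreasing for some $g_0\in L^1(0,T)$.*

*(ii) For every admissible $\mathcal S$, a.e. $t$, and every velocity $v$ of $u$ at $t$,*

$$e'(t)+\phi_{t,u(t)}(v)+\mathcal S(t,u(t),e(t))\le0 .$$

*(iii) Under* (S), *$u$ is AC.*

*(iv) Under* (L), *for every admissible $\mathcal R$, a.e. $s$ with $\mathsf t'(s)=0$, and every velocity $v$ of $\mathsf u$ at $s$,*

$$\mathsf e'(s)+\phi^\infty_{\mathsf t(s),\mathsf u(s)}(v)+\mathcal R(\gamma(s))\le0 .$$

### Ruf's framework

Let $W$ be separable. Let the force space $X$ be the dual of a separable Banach space, with a bilinear pairing on $V\times X$ that is Borel for the weak\* topologies. The subdifferential $\partial\phi$, and $\phi^*$ on $X$, refer to this pairing.

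Let $F_t(u)\subset X$, and let $P$ be a real function on the graph of $F$. Assume that this graph, $P$, $\phi$ and $\phi^*$ are Lebesgue$\otimes$Borel measurable. Conditions (H1)–(H5) are required for all $t$ outside a null set and all level sets $K$.

- **(H1)** $\phi_t$ and $\phi_t^*$ are sequentially weak\* lsc on $K\times V$ and $K\times X$, respectively.
- **(H2)** $p_t(u)\le P_t(u,\xi)\le f_2(t)E_t(u)$, where $f_2\in L^1(0,T)$.
- **(H3)** If $u_n\to u$ in $K$ and $F_t(u_n)\ni\xi_n\rightharpoonup^*\xi$, then $\xi\in F_t(u)$ and $\limsup P_t(u_n,\xi_n)\le P_t(u,\xi)$.
- **(H4)** For each $R$, the set $\{\xi\in F_t(u):u\in K,\ \phi^*_{t,u}(-\xi)\le R\}$ is bounded.
- **(H5)** $\inf_{\xi\in F_t(u)}\phi^*_{t,u}(-\xi)\le\sigma_t(u)$ for all $u\in D$.

We write **(H3c)** if (H3) also yields $E_t(u_n)\to E_t(u)$.

The chain rules concern curves $u$ in a level set, with a.e. weak\* derivative $\dot u$, and measurable $\xi(t)\in F_t(u(t))$ such that $\int(\phi_{t,u}(\dot u)+\phi^*_{t,u}(-\xi))<\infty$.

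- **(CR)** If $u$ is AC, then $\frac d{dt}E_t(u(t))\ge\langle\dot u,\xi\rangle+P_t(u,\xi)$ in distributions on $(0,T)$.
- **(CRw)** If $E_t(u(t))$ equals a BV function a.e., the derivative of that function satisfies the same inequality a.e. This is required for AC curves under (R5), and for BV curves under (L).

**Theorem 2.** *Assume* (E), (Φ), (H1)–(H5), *and either* (R5) *or* (L). *Then Theorem 1 applies, and there is a measurable $\xi(t)\in F_t(u(t))$ such that*

$$E_{t_2}(u(t_2))+\int_{t_1}^{t_2}\!\big(\phi_{t,u}(\dot u)+\phi^*_{t,u}(-\xi)\big)dt+\mathcal D(t_1,t_2)\le E_{t_1}(u(t_1))+\int_{t_1}^{t_2}\!P_t(u,\xi)\,dt \tag{2}$$

*for $t_1=0$ and all $t_2$. Under* (R5), *$u$ is AC and $\mathcal D=0$. Under* (L), *$u$ is BV and*

$$\mathcal D(t_1,t_2)=\int_{[\varsigma(t_1),\varsigma(t_2)]\cap\{\mathsf t'=0\}}\phi^\infty_{\mathsf t,\mathsf u}(\mathsf u')\,ds .$$

*(a) Under* (R5) *and* (CR), *we have $-\xi\in\partial\phi_{t,u}(\dot u)$ a.e., and (2) is an equality for all $0\le t_1\le t_2<T$.*

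*(b) Under* (H3c) *and* (CRw), *we have $-\xi\in\partial\phi_{t,u}(\dot u)$ a.e., and (2) also holds for a.e. $t_1$ and all $t_2\ge t_1$.*

**Proposition 3.** *In this framework, assume* (E), (Φ) *and* (H1)–(H3). *Then* (H5) *holds in either of the following cases.*

*(a) $W$ embeds continuously in $X$, compatibly with the pairings, and $W\cap\partial E_t(u)\subset F_t(u)$.*

*(b) Conditions* (R1), (R2), (R3) *and* (R5) *hold.*

Conditions (E), (Φ) and (H1)–(H4) follow directly from the standing assumptions of [R]. The auxiliary energy topology used there has the same convergent sequences on level sets as the weak\* topology [R, §2.1.3, Remark 8]. Under (R3), the forces in the chain rules are integrable, so Ruf's chain rules imply ours. Hence Theorem 2 covers every system of [R, Theorem 2.1], with $T=\infty$ handled by concatenation.

Ruf also states the identity at $t_2=T$, and the inequality in (b) for every $t_1$. We claim only the ranges above, because (CR) concerns the open interval and the limit energy is identified only almost everywhere.

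### Arbitrary Banach spaces

Let $Z$ be any Banach space. Let $\psi:Z\to[0,\infty]$ be convex, lsc and continuous at $0$, with $\psi(0)=0$ and $\psi(v)\to\infty$ as $\|v\|\to\infty$. Let $\phi=\psi^{**}$ on $Z^{**}$.

Let $E_t:Z\to(0,\infty]$ be lsc, with a common domain and the time dependence in (E). Assume that every level set $K$ is norm compact, that $\partial_tE$ exists and is continuous on $[0,T]\times K$, and that

$$E_t(x)\ge E_t(u)+\langle x-u,\xi\rangle-\varpi_K(\|x-u\|)\,\|x-u\| \tag{3}$$

for $u,x\in K$ and $\xi\in\partial E_t(u)$. Here $\varpi_K$ is continuous with $\varpi_K(0)=0$. Convex and $\lambda$-convex energies satisfy (3).

**Theorem 4.** *Theorem 1 applies with $W=Z^*$. Its curve lies in $Z$ and has the following properties.*

*(a) For a.e. $t$ there is $\xi\in\partial E_t(u(t))$ such that $-\xi\in\partial\phi(v)$ for every velocity $v$ of $u$.*

*(b) If $\psi^*$ is finite, then $u$ and $E_t(u(t))$ are AC on $[0,T]$, and almost everywhere*

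$$\tfrac d{dt}E_t(u(t))+\phi(v)+\psi^*(-\xi)=\partial_tE_t(u(t)).$$

*(c) Suppose $\psi$ is Lipschitz, and let $\mathcal K$ be the weak\* closure of $\operatorname{dom}\psi^*$. Then $\mathsf e=E_{\mathsf t}(\mathsf u)$ everywhere, and $\mathsf e$ is AC on $[0,L]$. For a.e. $s$ there is $\xi\in\partial E_{\mathsf t(s)}(\mathsf u(s))$ such that every velocity $v$ of $\mathsf u$ satisfies*

$$\mathsf t'\,\partial_tE-\mathsf e'=\langle v,-\xi\rangle=\begin{cases}\mathsf t'\big(\phi(v/\mathsf t')+\psi^*(-\xi)\big),&\mathsf t'>0,\\ H_{\mathcal K}(v)+\operatorname{dist}(-\xi,\mathcal K),&\mathsf t'=0.\end{cases} \tag{4}$$

If $Z$ has the Radon–Nikodým property, the velocities are a.e. ordinary derivatives and $\phi(v)=\psi(v)$. The last line of (4) is the balanced-viscosity jump cost of [MRS16]. For coercive potentials, we thus obtain it without homogeneity, separability or the Radon–Nikodým property. For example, (c) applies to $\psi(v)=\int_0^1(\sqrt{1+v^2}-1)\,dx$ on $L^1(0,1)$.

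**Theorem 5.** *(a) If neither* (R5) *nor* (L) *is assumed, inequality (2) can fail for every BV curve, even for $V=\mathbb R$ and a quadratic energy.*

*(b) There is a Lipschitz function $E:\mathbb R^3\to[1,\infty)$, with limiting subdifferential $\partial_LE$, such that $\dot u\in-\partial_LE(u)$, $u(0)=0$, has no AC solution on any interval $[0,T]$ with $T>0$. Thus the chain rules cannot be omitted from Theorem 2(a),(b).*

## 3. Three lemmas

The first lemma is a weak\* relative of Subbotin's theorem (see [CLSW, Chapter 3]). Its proof follows the Borwein–Preiss iteration [BP], with compactness replacing smoothness of the norm.

**Lemma 6.** *Let $G:V\to[0,\infty]$ be weak\* lsc on bounded sets, and let $Q$ support $G$ at $x$. Then there are $y_n\to x$ in norm and $w_n\in W\cap\partial G(y_n)$ such that $G(y_n)\to G(x)$ and $\operatorname{dist}(-w_n,Q)\to0$.*

*Proof.* Let $B$ be a closed ball about $x$ on which the supporting inequality holds. We begin with an observation. Suppose $G'$ is lsc on $B$, $Q'\subset W$ is bounded and convex, and $G'+H_{Q'}(\cdot-x')>\mu$ on $B$. By compactness there are $\eta_1,\dots,\eta_k\in Q'$ with

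$$\min_B\big(G'+\max_i\langle\cdot-x',\eta_i\rangle\big)>\mu .$$

For large $n$, the function

$$q(z)=\frac1n\log\Big(\frac1k\sum_i\exp(n\langle z,\eta_i\rangle)\Big)$$

therefore satisfies $G'+q(\cdot-x')>\mu$ on $B$. It is weak\* continuous and Fréchet smooth, with $q(0)=0$, $q\le H_{Q'}$ and $Dq\in Q'$.

Take $\delta>0$ smaller than the radius of $B$. Put $\delta_j=2^{-j}\delta$, $Q_0=Q$, and $Q_j=\delta_jB_W$ for $j\ge1$, where $B_W$ is the closed unit ball. Start with $G_0=G$ and $x_0=x$.

Given $G_j$ and $x_j$, let $x_{j+1}$ minimize $G_j+H_{Q_j}(\cdot-x_j)$ on $B$, with minimum $\mu_j$. We may take $x_1=x$. Use the observation with $Q'=Q_j$ to choose $q_j$ such that

$$G_{j+1}:=G_j+q_j(\cdot-x_j)>\mu_j-\delta_{j+1}^2\quad\text{on }B .$$

Since $G_{j+1}(x_{j+1})\le\mu_j$, we have

$$\mu_j-\delta_{j+1}^2+\delta_{j+1}\|x_{j+2}-x_{j+1}\|\le\mu_{j+1}\le\mu_j .$$

Thus $\mu_j$ converges, and $x_j\to y$ in norm with $\|y-x\|\le\delta$.

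The series $q=\sum_jq_j(\cdot-x_j)$ converges uniformly on $B$ together with its derivatives, and $Dq\in Q+\delta B_W$. By lower semicontinuity, $(G+q)(y)\le\lim\mu_j\le\inf_B(G+q)$. Since $y$ is interior to $B$, we get $-Dq(y)\in\partial G(y)$. Also

$$G(y)\le G(x)+\big(\sup\nolimits_Q\|\cdot\|+\delta\big)\delta .$$

Let $\delta\to0$. ∎

**Lemma 7.** *Assume* (Φ), *and let $\phi$ be lsc on $A\times K\times B$ for every ball $B$. Let $(t_0,x_0)\in A\times K$, $\phi^*_{t_0,x_0}(w)<\alpha<\infty$ and $0<\lambda<1$. Then $\phi^*_{t,x}(\lambda w)\le\alpha$ for all $(t,x)\in A\times K$ near $(t_0,x_0)$.*

*Proof.* Otherwise there are nets $(t_j,x_j)\to(t_0,x_0)$ and $v_j$ with $\phi_j(v_j)<\lambda\langle v_j,w\rangle-\alpha$, where $\phi_j=\phi_{t_j,x_j}$. Fix $N$ with $cN-C>\lambda\alpha/(1-\lambda)$. Put $y_j=v_j$ if $\|v_j\|\le N$, and $y_j=Nv_j/\|v_j\|$ otherwise. Convexity gives $\phi_j(y_j)\le\lambda\langle y_j,w\rangle$.

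Along a subnet, $y_j\rightharpoonup^*y$ and the same alternative always occurs. With $b=\langle y,w\rangle\ge0$,

$$b-\alpha<\phi_{t_0,x_0}(y)\le\liminf\phi_j(y_j)\le\lambda b .$$

In the first alternative, $\liminf\phi_j(y_j)\le\lambda b-\alpha$, a contradiction. In the second, $cN-C\le\lambda b<\lambda\alpha/(1-\lambda)$, again a contradiction. ∎

**Lemma 8.** *Let $\mathsf u:[0,L]\to V$ be Lipschitz, and let $Q\subset W$ be bounded and nonempty. There is a bounded measurable $n_Q$ with $H_Q(\mathsf u(s')-\mathsf u(s))\le\int_s^{s'}n_Q$ for $s\le s'$. For a.e. $s$ and every velocity $v$,*

$$n_Q(s)=H_Q(v)=\limsup_{k\downarrow0}H_Q\Big(\frac{\mathsf u(s+k)-\mathsf u(s)}k\Big).$$

*Proof.* The span of the range of $\mathsf u$ is norm separable. Hence $H_Q=H_{Q_0}$ on this span for some countable $Q_0\subset Q$. Put $n_Q=\sup_{w\in Q_0}\langle\mathsf u,w\rangle'$. The integral inequality follows. At a Lebesgue point of $n_Q$ where all these derivatives exist, each of the three displayed quantities is at most the next, and the last is at most the first. ∎

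## 4. Proof of Theorem 1

We encode the energy–dissipation inequality by affine tests. A local minimization scheme satisfies finitely many tests approximately, and compactness gives a curve satisfying all of them. This dual viewpoint is related to that of [PRS]. Step 2 is a two-parameter version of De Giorgi's variational interpolation.

### Step 1. Constants and tests

Put $e_0=E_0(u_0)$, $\Gamma=\exp\|f\|_1$ and $M=(e_0+3)\Gamma$. Define

$$D_1=\{E_0\le(M+1)\Gamma\},\qquad f_1=(M+1)\Gamma^2f .$$

If $E_t(x)\le M+1$ for some $t$, then $x\in D_1$. On $D_1$ we have $|E_t-E_s|\le|\int_s^tf_1|$. Choose $c\le1$ and $C$ as in (Φ) for $D_1$, and set

$$g_0=C+f_1,\qquad\ell=\frac{e_0+\|g_0\|_1+2}c,\qquad K=\{x\in D_1:\|x\|\le\|u_0\|+\ell+1\}.$$

Let $\Omega=[0,T]\times K\times\mathbb R$. A *test* is a triple $(O,w,g)$, with $O\subset\Omega$ open, $w\in W$ and $g\in L^1(0,T)$, that has the following property. For a.e. $t$, each $x$ with $(t,x,E_t(x))\in O$ satisfies at least one of

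- **(A)** $\phi^*_{t,x}(w)<\infty$ and $\phi^*_{t,x}(w)+p_t(x)\le\sigma_t(x)+g(t)$;
- **(B)** $d_{t,x}(w)<\rho_t(x)$.

Since $\sigma\ge0$, the following *basic tests* satisfy (A), with a common null set:

$$(\Omega,w,g_0)\ \text{ for }\|w\|\le c,\qquad(\{(t,x,\eta):\eta<j\},0,jf)\ \text{ for integers }1\le j\le M .$$

Fix $r\in(0,1)$ and finitely many tests, and add the basic ones. Only finitely many functions $g$ occur. Partition $[0,T]$ into cells $I_k=[t_k,t_{k+1}]$ of length $h\le r$. Let $\bar g$ be the cellwise mean of $g$, and put

$$\omega=\max_g|g-\bar g|,\qquad\kappa=\max_k\int_{I_k}\big(f_1+\max_g|g|\big),\qquad M'=e_0+M\|f\|_1+1 .$$

Choose $h$ so small that

$$\int_0^T\omega\le r,\qquad\kappa\le\frac{cr^2}{8M'}\le\frac{cr}8 . \tag{5}$$

### Step 2. One step of the scheme

Suppose $u_k$ is given, with

$$e_k:=E_{t_k}(u_k)\le M-2,\qquad\sum_{j<k}\|u_{j+1}-u_j\|\le\ell. \tag{6}$$

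Call a chosen test *active* if $O$ contains every $(t,x,\eta)\in\Omega$ with $t\in I_k$, $\|x-u_k\|\le r$ and $|\eta-e_k|\le r$. Let $\Lambda\subset W\times\mathbb R$ be the convex hull of the pairs $(w,\bar g|_{I_k})$ of the active tests. It is bounded. Define

$$\Psi(\theta,z)=\sup_{(w,\beta)\in\Lambda}\big(\langle z,w\rangle-\theta\beta\big).$$

This function is sublinear in $(\theta,z)$ and weak\* lsc in $z$, and $\Psi(0,z)\ge c\|z\|$. For $(t,\theta)\in I_k\times[0,h]$ put

$$\mathcal I(t,\theta,z)=E_t(u_k+z)+\Psi(\theta,z),\qquad J(t,\theta)=\min_{\|z\|\le r}\mathcal I(t,\theta,z).$$

If $u_k+z\in D_1$, then $\mathcal I(\cdot,\cdot,z)$ oscillates by at most $\kappa$ on this rectangle.

Let $z$ be a minimizer at $(t,\theta)$. Comparison with $0$ gives $\mathcal I(t,\theta,z)\le e_k+\kappa$. Since $\Psi(\theta,z)\ge-\kappa$, we get $E_t(u_k+z)\le M+1$, so $u_k+z\in K$. Consequently every such minimizer satisfies

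$$\mathcal I(\cdot,\cdot,z)\le e_k+2\kappa\quad\text{on the whole rectangle}. \tag{7}$$

Using minimizers at one point as competitors at another also gives

$$|J(t,\theta)-J(t',\theta')|\le\Big|\int_t^{t'}f_1\Big|+|\theta-\theta'|\max_g|\bar g| . \tag{8}$$

*Case 1: some minimizer $z$, at some $(t,\theta)$, has $E_t(u_k+z)\le e_k-cr/2$.* Set $u_{k+1}=u_k+z$ and $\delta_k=2\kappa$. Then $e_{k+1}\le e_k-cr/4$.

*Case 2: there is no such minimizer.* Evaluate (7) at $(t,0)$ and use (5). Every minimizer at $(t,\theta)$ then satisfies

$$\|z\|<r,\qquad|E_t(u_k+z)-e_k|\le r .$$

So all active tests apply at $x=u_k+z$. We claim that

$$\partial_tJ+\partial_\theta J\le\omega(t)\quad\text{a.e.} \tag{9}$$

By (8), both partial derivatives exist a.e. Fix an interior point where they exist, with $t$ outside the null sets of the chosen tests and a Lebesgue point of $f$. Let $z$ be a minimizer and $x=u_k+z$. Using $z$ as a competitor at later times gives

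$$\partial_tJ\le p_t(x).$$

Take $-\partial_\theta J<\alpha'<\alpha$. By sublinearity, there is $\tau_0>0$ such that for $0\le\tau\le\tau_0$ and $\|y\|\le r-\|z\|$,

$$E_t(x+y)+\Psi(\tau,y)\ge J(t,\theta+\tau)-\Psi(\theta,z)\ge E_t(x)-\alpha'\tau .$$

Apply the minimax theorem to $[0,\tau_0]$ and the closure of the bounded convex planar set $\{(\langle y,w\rangle,\beta):(w,\beta)\in\Lambda\}$. It gives

$$E_t(x)-E_t(x+y)\le\min_{0\le\tau\le\tau_0}\sup_\Lambda\big[\langle y,w\rangle+\tau(\alpha'-\beta)\big]=\sup_\Lambda\big[\langle y,w\rangle-\tau_0(\beta-\alpha')_+\big].$$

Let $Q=\{w:(w,\beta)\in\Lambda\text{ for some }\beta\le\alpha\}$. This set is bounded and convex, and $y=0$ shows that it is nonempty. Pairs with $\beta>\alpha$ contribute at most $-\tau_0(\alpha-\alpha')+O(\|y\|)$ to the last supremum. For small $y$ this is less than $H_Q(y)$. Hence $Q$ supports $E_t$ at $x$.

Suppose some active test satisfied (B) at $(t,x)$. Then $\rho_t(x)>0$. The function $d_{t,x}$ vanishes on $cB_W$ and at every $w$ satisfying (A). At the finitely many remaining active $w$, it is less than $\rho_t(x)$. Convexity would give $\sup_Qd_{t,x}<\rho_t(x)$, contradicting the definition of $\rho$.

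So all active tests satisfy (A). Then $\phi^*_{t,x}$ is bounded on $Q$, and $\sigma_t(x)<\infty$. By (A) and convexity,

$$\sigma_t(x)\le\sup_Q\phi^*_{t,x}\le\sigma_t(x)-p_t(x)+\alpha+\omega(t).$$

Cancel $\sigma_t(x)$ and let $\alpha\downarrow-\partial_\theta J$. This proves (9).

By (8), $J$ is continuous and belongs to $W^{1,1}$. Mollifying (9) shows that $J(t,\theta)-\int_{t_k}^t\omega$ is nonincreasing in the direction $(1,1)$. Since $J(t_k,0)\le e_k$,

$$J(t_{k+1},h)\le e_k+\delta_k,\qquad\delta_k:=\int_{I_k}\omega .$$

Set $u_{k+1}=u_k+z$, where $z$ is a minimizer at $(t_{k+1},h)$.

In both cases $\|u_{k+1}-u_k\|\le r$ and $\mathcal I(t_{k+1},h,u_{k+1}-u_k)\le e_k+\delta_k$. Therefore every active test satisfies

$$e_{k+1}-e_k+\langle u_{k+1}-u_k,w\rangle\le\int_{I_k}g+\delta_k . \tag{10}$$

### Step 3. Closing the induction

In Case 1 the energy decreases. In Case 2, apply (10) to the basic test with $j=\lfloor e_k\rfloor+2$, which is active. In either case,

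$$e_{k+1}+2\le(e_k+2)\Big(1+\int_{I_k}f\Big)+\int_{I_k}\omega .$$

Iteration gives $e_{k+1}+2\le M$. The energy increases so far add up to at most $M\|f\|_1+1$. Hence Case 1 has occurred at most $4M'/(cr)$ times, and (5) yields

$$\sum_{j\le k}\delta_j\le2r .$$

Taking the supremum over $\|w\|\le c$ in (10) and summing gives $\sum_{j\le k}\|u_{j+1}-u_j\|\le\ell$. Thus (6) persists, and the scheme reaches $T$.

### Step 4. The limit curve

Put $s_k=t_k+\sum_{j<k}\|u_{j+1}-u_j\|$. On $[0,T+\ell]$ define $\gamma_\iota=(\mathsf t_\iota,\mathsf u_\iota,\mathsf e_\iota)$ to equal $(t_k,u_k,e_k)$ on $[s_k,s_{k+1})$, and to keep its final value from the last node on. The index $\iota$ consists of the finite set of tests and $r$. Indices are directed by enlarging the set and decreasing $r$. For $s\le s'$,

$$\begin{gathered}\mathsf t_\iota(s')-\mathsf t_\iota(s)+\|\mathsf u_\iota(s')-\mathsf u_\iota(s)\|\le s'-s+2r,\\ \mathsf e_\iota(s')-\mathsf e_\iota(s)\le\int_{\mathsf t_\iota(s)}^{\mathsf t_\iota(s')}g_0+2r .\end{gathered} \tag{11}$$

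By Tychonoff's theorem, a subnet converges pointwise in $[0,T]\times K\times[0,M]$. Its limit $\gamma=(\mathsf t,\mathsf u,\mathsf e)$ has the required endpoint values. It satisfies (11) with $r=0$, and $\mathsf e\ge E_{\mathsf t}(\mathsf u)$. We claim:

**(★)** *There is a countable set $N$ such that, for every test $(O,w,g)$, the function $\mathsf e+\langle\mathsf u,w\rangle-\int_0^{\mathsf t}g$ is nonincreasing near each $s\notin N$ with $\gamma(s)\in O$. If $O=\Omega$, it is nonincreasing everywhere.*

Let $N$ be the set of discontinuities of the BV function $\mathsf e$. Take $s\notin N$ with $\gamma(s)\in O$. There are $\delta>0$ and finitely many unit vectors $y_i\in W$ such that $O$ contains all $(t,x,\eta)\in\Omega$ with

$$|t-\mathsf t(s)|<\delta,\qquad|\langle x-\mathsf u(s),y_i\rangle|<\delta,\qquad|\eta-\mathsf e(s)|<\delta .$$

Choose a neighbourhood $[s_-,s_+]$ of $s$ for which $s_+-s_-$, $|\mathsf e(s_\pm)-\mathsf e(s)|$ and $\int_{\mathsf t(s_-)}^{\mathsf t(s_+)}g_0$ are all less than $\delta/4$.

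By (11) and convergence at $s_-,s,s_+$, the values of $\gamma_\iota$ on this interval eventually satisfy the three inequalities with $3\delta/4$ in place of $\delta$. Eventually the test is also among those chosen, and $r<\delta/4$. It is then active at all the corresponding steps. Sum (10) and pass to the limit. If $O=\Omega$, the test is active at every step. This proves (★).

Now compose $\gamma$ with the left-continuous inverse of $s\mapsto\mathsf t(s)+\operatorname{Var}(\mathsf u;[0,s])$, keeping the same notation. This inverse is strictly increasing and has countably many discontinuities, so (★) is preserved. We now have

$$\mathsf t(s)+\operatorname{Var}(\mathsf u;[0,s])=s .$$

Lemma 8 with $Q=B_W$ gives $\mathsf t'+\|v\|=1$ a.e. This proves (i).

### Step 5. Proof of (ii)–(iv)

Under (L), put $m=0$. Almost every $t_0$ lies in a compact set $A$ with these properties: $\mathcal S$ is lsc on $A\times K\times\mathbb R$, $\phi$ is lsc on $A\times K\times B$ for every ball $B$, and

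$$\frac1k\int_{[t_0,t_0+k]\setminus A}(1+f_1+m)\to0\qquad(k\downarrow0).$$

We may also assume that $e$ and $\varsigma$ are differentiable at $t_0$, and that $\varsigma(t_0)\notin N$. None of these conditions depends on $w$.

Take $w\in W$ and real numbers

$$\alpha>\phi^*_{t_0,u(t_0)}(w),\qquad\beta<\mathcal S(t_0,u(t_0),e(t_0)),\qquad0<\lambda<1 .$$

Define $g=\alpha-\beta$ on $A$. Off $A$, define $g=f_1+C_{\lambda w}m$ under (S), and $g=f_1+\alpha$ under (L). Apply Lemma 7, on $A$ under (S) and on $[0,T]$ under (L). It shows that $(O,\lambda w,g)$ satisfies (A) for a small neighbourhood $O$ of $(t_0,u(t_0),e(t_0))$. By (★), every velocity $v$ satisfies

$$e'(t_0)+\lambda\langle v,w\rangle\le\alpha-\beta .$$

Optimize over $\lambda,\alpha,\beta,w$. The sublevels of $\phi_{t_0,u(t_0)}$ are bounded and weak\* closed, so the Fenchel–Moreau theorem gives (ii).

Under (S), the triples $(\Omega,\pm nw,g_n)$ are tests for suitable $g_n\in L^1$. Hence

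$$|\langle u(t')-u(t),w\rangle|\le\frac1n|e(t')-e(t)|+\frac1n\int_t^{t'}g_n .$$

Since $e$ is BV and $n$ is arbitrary, $\langle u,w\rangle$ is AC. Its derivative is bounded a.e. by $\|w\|\varsigma'$. Therefore $\|u(t')-u(t)\|\le\int_t^{t'}\varsigma'$, which proves (iii).

Assume (L). At a.e. $s$ with $\mathsf t'(s)=0$, we have $s\notin N$, $\mathsf e'(s)$ exists, $(\int_0^{\mathsf t}f_1)'(s)=0$, and all velocities have norm one. Let $\phi^*_{\mathsf t(s),\mathsf u(s)}(w)<\alpha$ and $0<\lambda<1$. By Lemma 7, on small neighbourhoods $O$ of $\gamma(s)$:

- $(O,\lambda w,\alpha+f_1)$ satisfies (A);
- $(O,\lambda w+w_1,0)$ satisfies (B) whenever $\|w_1\|<\mathcal R(\gamma(s))$.

Thus (★) gives $\mathsf e'(s)+\langle v,\lambda w+w_1\rangle\le0$ for $w_1=0$ and for all such $w_1$. Taking suprema proves (iv). ∎

**Changing variables.** If $\mathsf t'(s)>0$ and $t=\mathsf t(s)$, then $\varsigma(t)=s$ and $\varsigma'(t)=1/\mathsf t'(s)$. The velocities of $\mathsf u$ at $s$ are then $\mathsf t'(s)$ times those of $u$ at $t$. Likewise $\mathsf e'(s)=\mathsf t'(s)e'(t)$ when $\mathsf e'(s)$ exists. By the area formula, "a.e. $t$" corresponds to "a.e. $s\in\{\mathsf t'>0\}$".

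## 5. Proofs of Theorem 2 and Proposition 3

We use the projection and selection theorems [CV, Theorems III.22, III.23]. If $Y$ is a Suslin space, a Lebesgue$\otimes$Borel subset of $[0,T]\times Y$ has a Lebesgue measurable projection onto $[0,T]$, and admits a measurable selection over that projection.

We also use the Scorza-Dragoni argument. Let $G(t,\cdot)$ be lsc on a separable metrizable space for a.e. $t$. Suppose $t\mapsto\inf_OG(t,\cdot)$ is measurable for each $O$ in a countable base. By Lusin's theorem, all these functions are continuous on a compact set $A$ of nearly full measure. Then $G$ is jointly lsc for $t\in A$, so $G$ is almost lsc.

**Proof of Theorem 2.** These two facts and (H1) show that $\phi$ is almost lsc. Assume (R5). Take a dense sequence $w_j$ in $W$ and integrable $m_j\ge\sup_K\phi^*_{t,u}(2w_j)$. If $2\|w-w_j\|\le c$, convexity gives $\phi^*_{t,u}(w)\le(m_j+C)/2$. Hence (S) holds with

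$$m=1+\sum_j\frac{2^{-j}m_j}{1+\|m_j\|_1}.$$

So Theorem 1 applies under either alternative. Define

$$S_t(u)=\inf_{\xi\in F_t(u)}\big(\phi^*_{t,u}(-\xi)-P_t(u,\xi)\big).$$

For a.e. $t$, the function $P_t$ is bounded over $K$. By (H4), a sequence $(u_n,\xi_n)$ with $u_n\in K$ along which the bracket is bounded above has a weak\* convergent subsequence. By (H1) and (H3), $S_t$ is therefore lsc on $K$, and the infimum is attained when finite.

The projection theorem and the Scorza-Dragoni argument show that $S$ is almost lsc. By (H2) and (H5), $S\le\sigma-p$. Thus $\mathcal S(t,u,\eta)=S_t(u)$ is admissible, after modification on a null set of times.

Under (H3c), the same argument applies to the function equal to $S_t(u)$ if $\eta=E_t(u)$ and to $+\infty$ otherwise. In that case Theorem 1(ii) forces $e(t)=E_t(u(t))$ a.e.

Since $W$ is separable, $u$ and $\mathsf u$ have measurable weak\* derivatives a.e. By Theorem 1(ii), $S_t(u(t))<\infty$ a.e. Select a measurable minimizer $\xi(t)$. Then

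$$a:=\phi_{t,u}(\dot u)+\phi^*_{t,u}(-\xi)-P_t(u,\xi)\le-e' .$$

By (H2), all three terms are integrable. By Theorem 1(i), increments of $e$ and $\mathsf e$ are bounded above by the integrals of their derivatives. Under (R5), integrate in $t$. Under (L), integrate in $s$, changing variables on $\{\mathsf t'>0\}$ and using (iv) with $\mathcal R=0$ on $\{\mathsf t'=0\}$. In both cases,

$$e(t_2)+\int_{t_1}^{t_2}a+\mathcal D(t_1,t_2)\le e(t_1).$$

This gives (2) whenever $e(t_1)=E_{t_1}(u(t_1))$.

Put $b=\langle\dot u,\xi\rangle+P_t(u,\xi)$. The Fenchel–Young inequality gives $a+b\ge0$, with equality exactly when $-\xi\in\partial\phi_{t,u}(\dot u)$. In case (b), (CRw) gives $b\le e'\le-a$. This proves (b).

For (a), put $k(t)=E_t(u(t))+\int_0^ta$. This function is lsc, and $k\le k(0)$ by (2). By (CR), $k'\ge a+b\ge0$ in distributions. So $k$ agrees a.e. with a nondecreasing function, whose limit at $0$ is at least $k(0)$. Hence $k=k(0)$ a.e., and $a+b=0$ a.e.

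Finally, fix $t_0<T$. Restart the construction from $(t_0,u(t_0))$, and concatenate the new pair with $(u,\xi)|_{[0,t_0]}$. The corresponding function $\tilde k$ satisfies $\tilde k\le k(t_0)\le k(0)$ on $[t_0,T]$. The preceding argument gives $\tilde k=k(0)$ a.e. Hence $k(t_0)=k(0)$, which is the energy identity. ∎

**Proof of Proposition 3.** Fix a nonexceptional $t$. Let $Q$ support $E_t$ at $u$, with $\alpha=\sup_Q\phi^*_{t,u}<\infty$. We must find $\xi\in F_t(u)$ with $\phi^*_{t,u}(-\xi)\le\alpha$.

(a) Lemma 6 gives $u_n\to u$ in a level set, $w_n\in F_t(u_n)$ and $\eta_n\in Q$ with $w_n+\eta_n\to0$. Along a subsequence, $w_n\rightharpoonup^*\xi$ and $\eta_n\rightharpoonup^*-\xi$ in $X$. Apply (H3) and (H1).

(b) Write $\psi=\phi_{t,u}$. For a.e. $t$, (S) shows that $\psi^*$ is finite on $W$. Let $x_h$ attain

$$j(h)=\min_x\big[E_t(x)+h\psi((x-u)/h)\big]\le E_t(u).$$

For every $w\in W$,

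$$\langle x_h-u,w\rangle\le E_t(u)+h\psi^*(w),\qquad c\|x_h-u\|-Ch\le E_t(u)-E_t(x_h).$$

The first inequality, applied to all multiples of $w$, gives $x_h\rightharpoonup^*u$ as $h\downarrow0$. The second inequality and lower semicontinuity then give norm convergence.

For small $h$, the supporting inequality therefore yields

$$E_t(u)-E_t(x_h)\le H_Q(x_h-u)\le h\psi((x_h-u)/h)+h\alpha .$$

That is, $j(h)\ge E_t(u)-\alpha h$. As $j$ is nonincreasing, there are differentiability points $h_n\downarrow0$ with $-j'(h_n)\le\alpha$.

Let $\xi_n\in F_t(x_{h_n})$ be given by (R2), and put $z_n=x_{h_n}-u$. By (R1), the function $\theta\mapsto\theta\psi(z_n/\theta)$ is differentiable at $h_n$. It is touched from below there by both $j(\theta)-E_t(x_{h_n})$ and $\langle z_n,-\xi_n\rangle-\theta\psi^*(-\xi_n)$. Hence

$$\psi^*(-\xi_n)=-j'(h_n)\le\alpha .$$

By (R3), the $\xi_n$ are bounded. Extract a weak\* limit and apply (H3) and (H1). ∎

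## 6. Proof of Theorem 4

Extend $E_t$ by $+\infty$ to $V=Z^{**}$. On level sets the norm and weak\* topologies agree. Conditions (E), (Φ) and (L) hold, and $\phi^*=\psi^*$ on $W=Z^*$. If $\psi^*$ is finite, (S) holds too. The $W$-valued Fréchet subgradients of the extension are exactly the Fréchet subgradients on $Z$.

**Admissible functions.** Let $(t_n,u_n)\to(t,u)$ in $[0,T]\times K$, and let $\xi_n\in\partial E_{t_n}(u_n)$ be bounded. Inequality (3) with $x=u$, together with lower semicontinuity, gives $E_{t_n}(u_n)\to E_t(u)$. Passing to the limit in (3) on a larger level set shows that every weak\* cluster point of $(\xi_n)$ lies in $\partial E_t(u)$.

The function $\psi^*$ has weak\* compact sublevels, because $\psi$ is continuous at $0$. In case (c), so does $\operatorname{dist}(\cdot,\mathcal K)$. For $\eta=E_t(u)$ define

$$\mathcal S(t,u,\eta)=\inf_{\xi\in\partial E_t(u)}\psi^*(-\xi)-\partial_tE_t(u),\qquad\mathcal R(t,u,\eta)=\inf_{\xi\in\partial E_t(u)}\operatorname{dist}(-\xi,\mathcal K).$$

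Set both equal to $+\infty$ for other $\eta$. We use $\mathcal R$ only in case (c).

By the closedness just proved, these functions are lsc and the infima are attained when finite. Apply Lemma 6 and take a weak\* cluster point, as in Proposition 3(a). This gives $\mathcal S\le\sigma-p$ and $\mathcal R\le\rho$ at $\eta=E_t(u)$. Thus both functions are admissible.

**The pointwise identities.** Put $\mathsf E=E_{\mathsf t}(\mathsf u)$. Suppose that $\mathsf e(s)=\mathsf E(s)$, that $\mathsf e'(s)$ and $\mathsf t'(s)$ exist, and that $\xi\in\partial E_{\mathsf t(s)}(\mathsf u(s))$. Since $\mathsf e\ge\mathsf E$, inequality (3) and continuity of $\partial_tE$ give

$$\mathsf e'(s)\ge\langle v,\xi\rangle+\mathsf t'(s)\,\partial_tE \tag{12}$$

for every velocity $v$.

At a.e. $s$ with $\mathsf t'(s)>0$, Theorem 1(ii) gives $\mathcal S(\gamma(s))<\infty$. So $\mathsf e(s)=\mathsf E(s)$, and a minimizing $\xi$ exists. Combining (ii), (12) and the Fenchel–Young inequality gives the first line of (4). This argument does not use the growth of $\psi$, and it proves (a).

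In case (c), argue in the same way on $\{\mathsf t'=0\}$, using (iv) and

$$\langle v,-\xi\rangle\le H_{\mathcal K}(v)+\operatorname{dist}(-\xi,\mathcal K)\qquad(\|v\|=1).$$

The support functions $H_{\mathcal K}$ and $\phi^\infty$ agree on $Z$. By Lemma 8, they also agree at all velocities for a.e. $s$. This gives the second line of (4).

**No singular loss of energy.** In case (c), the forces just chosen satisfy $\|\xi\|\le\operatorname{Lip}\psi+|\mathsf e'|$. By (3), there is a nonnegative $n\in L^1(0,L)$ such that for a.e. $s$ and all $0<k\le L-s$,

$$\mathsf e(s+k)\ge\mathsf E(s+k)\ge\mathsf e(s)-k\,n(s)-\int_s^{s+k}n . \tag{13}$$

Thus the distributional derivative of $\mathsf e$ is at least $-2n$. By Theorem 1(i), it also has an integrable upper bound, and $\mathsf e$ is AC on $(0,L)$. At $0$, lower semicontinuity of $\mathsf E$ gives

$$\mathsf e(0+)\le\mathsf e(0)=\mathsf E(0)\le\mathsf e(0+).$$

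For $s>0$, integrability of $n$ lets us choose $s_j\uparrow s$ at which (13) holds and $(s-s_j)n(s_j)\to0$. Then

$$\mathsf e(s-)\ge\mathsf e(s)\ge\mathsf E(s)\ge\mathsf e(s-).$$

Hence $\mathsf e=\mathsf E$ is AC on $[0,L]$, proving (c).

In case (b), $u$ is AC by Theorem 1(iii). Put $n_0=|e'|+\max_{[0,T]\times K}|\partial_tE|$. By (ii), both $\phi(v)$ and $\psi^*(-\xi)$ are at most $n_0$ a.e. For each fixed $w$ we thus have $\langle u,w\rangle'\le\psi^*(w)+n_0$ a.e. Taking $w=-\xi(t)$ gives

$$\langle u(t+k)-u(t),-\xi(t)\rangle\le k\,n_0(t)+\int_t^{t+k}n_0 .$$

Together with (3), this yields (13) in the variable $t$. The same argument shows that $e(t)=E_t(u(t))$ is AC on $[0,T]$. The first line of (4) is then the asserted balance. ∎

## 7. Proof of Theorem 5

### (a) Linear growth with measurable time dependence

Let $T=1$, and let $U\subset(0,1)$ be open and dense with measure less than $1$. Put $a=1$ on $U$ and $a=2$ elsewhere. Take

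$$\phi_t(v)=a(t)|v|,\qquad E_t(u)=1+\tfrac12(t+1-u)^2,\qquad u_0=0,$$

with $F=\partial E$ and $P=\partial_tE$. Conditions (E), (Φ) and (H1)–(H5) hold.

Suppose a BV curve satisfies (2) on $[0,1]$, and put $y=t+1-u$. Since $\phi^\infty\ge|\cdot|$, the singular term is at least $\operatorname{Var}u-\int|\dot u|$.

Finiteness of $\int\phi_t^*(y)$ gives $|y|\le1$ a.e. on $U$. By density, this holds at every continuity point of $y$. Using $\operatorname{Var}u\ge u(1)=2-y(1)$ in (2), we obtain

$$\tfrac12(y(1)-1)^2+\int_0^1(a-1)|\dot u|+\int_0^1(1-y)\le0 .$$

All three terms are nonnegative. Thus $y=1$ and $\dot u=1$ a.e. This forces $a=1$ a.e., a contradiction. ∎

### (b) Nonexistence without a chain rule

Choose a smooth $2\pi$-periodic function $q$ with $q'\ge-1$ and $q'(0)=30$. Choose $\chi\in C_c^\infty((-1,2);[0,1])$ with $\chi=1$ on $[0,1]$. In cylindrical coordinates $(r,\vartheta,z)$, for an integer $n\ge4$ and $\varepsilon>0$, put

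$$\Theta_k=\vartheta+\log r+2\mathrm e^{-k}\varepsilon z,\qquad G=-r-\frac z\varepsilon+\frac1n\sum_{k\in\mathbb Z}\mathrm e^k\chi(\log r-k)\,q(n\Theta_k).$$

On the axis set $G=-z/\varepsilon$. At each point at most three summands are nonzero, and they have $\mathrm e^k/r\le\mathrm e$. Define

$$b=\frac1n\sum_k\frac{\mathrm e^k}r\chi'(\log r-k)\,q(n\Theta_k),\qquad\zeta=\sum_k\frac{\mathrm e^k}r\chi(\log r-k)\,q'(n\Theta_k).$$

Off the axis,

$$\partial_rG=-1+b+\zeta,\qquad\frac{\partial_\vartheta G}r=\zeta,\qquad\partial_zG=-\frac1\varepsilon+2\varepsilon\sum_k\chi(\log r-k)\,q'(n\Theta_k).$$

These derivatives are bounded and $G$ is continuous, so $G$ is Lipschitz. Choose $n$ so large that $|b|\le\frac12$ and $G\le-z/\varepsilon-r/2$. Choose $\varepsilon$ with $6\varepsilon^2\max|q'|\le\frac14$.

*No solution stays on the axis.* The bound $G\le-z/\varepsilon-r/2$ excludes Fréchet subgradients on the axis. Limiting subgradients there are therefore limits of gradients from off the axis. The horizontal part of each such gradient has norm at least $|1-b|/\sqrt2\ge1/(2\sqrt2)$. So no limiting subgradient is parallel to the axis.

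*No solution leaves the axis.* Off the axis, solutions of $\dot u\in-\partial_LG(u)$ are classical and satisfy

$$\dot r=1-b-\zeta,\qquad r\dot\vartheta=-\zeta,\qquad\tfrac34\le\varepsilon\dot z\le\tfrac54 .$$

A solution leaving the axis must cross some shell $\mathrm e^k\le r\le\mathrm e^{k+1}$ from its inner to its outer boundary. Lift $\vartheta$ continuously during this crossing. Whenever $n\Theta_k\in2\pi\mathbb Z$, we have $\zeta\ge30/\mathrm e-2\mathrm e>5$, and hence

$$r\dot\Theta_k=1-b-2\zeta+2r\mathrm e^{-k}\varepsilon\dot z\le\tfrac32-10+\tfrac52\mathrm e<0 .$$

So $\Theta_k$ cannot pass upward through a multiple of $2\pi/n$. Its net increase during the crossing is at most $2\pi/n<2$. On the other hand, throughout the shell,

$$r\frac d{dt}(2\log r-\Theta_k)=1-b-2r\mathrm e^{-k}\varepsilon\dot z\le\tfrac32-\tfrac32=0 .$$

Since $2\log r$ increases by $2$, the function $\Theta_k$ must increase by at least $2$. This is a contradiction.

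Finally, let $E=\max\{G+2,1\}$. It agrees with $G+2$ near the origin, so there is no solution starting at $0$. With $\phi(v)=|v|^2/2$, $F=\partial_LE$ and $P=0$, all hypotheses of Theorem 2 other than the chain rules hold, including (R5) and (H3c). ∎
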